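\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}

\newcommand{\ml}{\mathcal{L}}
\newcommand{\me}{\mathcal{E}}
\newcommand{\core}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\E}{\mathrm{E}}

\title{The size of the core in assignment markets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an assignment market, stability determines payoffs only up to a set, the core. Kanoria, Saban and Sethuraman studied random markets with $n$ agents and at most $\ell$ types on each side. They showed that, under mild assumptions, the expected size of the core is $O(n^{-1/\ell})$ up to logarithmic factors, and that the exponent is best possible. We give a short, self-contained proof of both statements. The difference between two core payoff vectors takes a bounded number of values, and within a type it is a Lipschitz function of an agent's productivities. Since the productivities fill out a cube, these values must be close together. The only probabilistic input to the upper bound is that every cell of a grid contains a sample point. The lower bound comes from a single construction that works for all numbers of types.
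\end{abstract}

\section{Introduction}
\label{sec:intro}

We consider two-sided markets in which workers and employers form pairs and divide the value they create. Shapley and Shubik~\cite{SS} proved that such a market has stable outcomes and that these make up its core. The core usually contains many payoff vectors, so the model predicts wages only to the extent that the core is small.

Kanoria, Saban and Sethuraman~\cite{KSS,KSSjournal} determined how small it is in a model of the kind used in empirical work following Choo and Siow~\cite{CS}. There are $K$ types of workers and $Q$ types of employers, and each agent has a random productivity with each type on the other side. Let $\ell=\max(K,Q)$. Their main theorem says that if every type has linearly many agents and no collection of types is exactly balanced, then the expected size of the core is $O^*(n^{-1/\ell})$, where $O^*$ hides logarithmic factors. It also says that in some markets the expected size is $\Omega(n^{-1/\ell})$.

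The proof in~\cite{KSS} controls the price attached to each pair of types, by induction on distance in a graph of types. It distinguishes cases according to whether a type has unmatched agents and whether its prices are near the boundary of their range. These cases call for three families of regions in the unit hypercube, and for estimates on the spacings of the points of each region after projection onto a line.

We avoid all of these steps by comparing two core payoff vectors directly. Their absolute difference is zero on unmatched agents and takes at most $KQ$ other values, one for each pair of types. Imbalance forces the set of agents above any positive level to cut through some type. When the productivity vectors of that type are dense in the cube, two nearby agents lie on opposite sides of the cut, and nearby agents have nearly equal payoffs. Consecutive values of the difference are therefore close, so all of them are close to zero. This argument is deterministic, and we never need to know where the cut is.

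Several ingredients come from~\cite{KSS}. These are the type-pair prices (their Proposition~1) and the observation that a set of matched pairs cannot consist of whole types (their Lemma~1). Our lower bound also follows their plan: show by counting that prices are nearly equal, then shift them together across a gap between sample points near a corner of the cube. We place the gap at the origin, which makes all worker types symmetric, and we condition on it, which removes the need to treat $K=2$ separately. Everything borrowed from~\cite{KSS} is proved again below.

The link between connectedness and uniqueness of dual solutions is well known in optimal transport. Staudt, Hundrieser and Munk~\cite{SHM} derive uniqueness of potentials from uniqueness on each connected component of the support, together with a non-degeneracy condition analogous to the imbalance assumption here. Ford~\cite{Ford} bounds the diameter of the set of optimal potentials in terms of the Hausdorff distance from the support of one marginal to a regular connected set. Our upper bound is in the same spirit, though it uses neither result. The grid argument is standard for random geometric graphs~\cite{Penrose}. For small cores in other models of large assignment markets, see Gretsky, Ostroy and Zame~\cite{GOZ} and Hassidim and Romm~\cite{HR}.

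Section~\ref{sec:model} sets up the model and Section~\ref{sec:results} states the theorem. We prove it in Section~\ref{sec:proofs} and comment on the method in Section~\ref{sec:discussion}. Two elementary facts about random points are checked in Appendix~\ref{app:points}.

\section{Model Formulation}
\label{sec:model}

The market has a set $\ml$ of workers, divided into $K$ types, and a set $\me$ of employers, divided into $Q$ types. There are $n$ agents in all. We write $\tau(a)$ for the type of agent $a$ and $n_t$ for the number of agents of type $t$. A worker $i$ and an employer $j$ create value $\Phi(i,j)=\Phi(j,i)$ if they match.

A matching $M$ and a payoff vector $\gamma\geq0$ form a \emph{stable outcome} if unmatched agents receive $0$ and
\[
\gamma_i+\gamma_j\geq\Phi(i,j)\quad\text{for all }i\in\ml,\ j\in\me,\qquad\text{with equality if }(i,j)\in M.
\]
The one outside result we use is that stable outcomes exist and that their payoff vectors are exactly the core~\cite{SS}.

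\subsection{Structure of $\Phi(i,j)$}

Each agent $a$ has a productivity $x_a^s$ with each type $s$ on the other side. All productivities are independent and uniform on $[0,1]$, and
\[
\Phi(i,j)=u(\tau(i),\tau(j))+x_i^{\tau(j)}+x_j^{\tau(i)},
\]
where $u$ is deterministic and arbitrary. (In~\cite{KSS}, $x_i$ and $x_j$ are called $\eta_i$ and $\epsilon_j$.) Thus $x_a$ is a uniform point of $[0,1]^Q$ for a worker and of $[0,1]^K$ for an employer. Throughout, $\|\cdot\|$ is the maximum norm.

\subsection{Preliminaries}

Fix any maximum weight matching $M$. It supports every core vector. Indeed, if $(M',\gamma)$ is stable, then
\[
\sum_{(i,j)\in M}\Phi(i,j)\leq\sum_{(i,j)\in M}(\gamma_i+\gamma_j)\leq\sum_a\gamma_a=\sum_{(i,j)\in M'}\Phi(i,j).
\]
Since $M$ has maximum weight, both inequalities are equalities, and so $(M,\gamma)$ is stable.

\begin{proposition}\label{prop:envy}
In a stable outcome with payoffs $\gamma$, let $a$ and $b$ be agents of the same type, with $a$ matched to an agent of type $s$. Then $\gamma_a-x_a^s\leq\gamma_b-x_b^s$. Consequently:
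\begin{enumerate}
\item[(P)] $\gamma_a-x_a^s$ is the same for all agents $a$ of a given type who are matched to type $s$;
\item[(L)] $|\gamma_a-\gamma_b|\leq\|x_a-x_b\|$ for any two agents of the same type, matched or not.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $c$ be the partner of $a$. From $\gamma_a+\gamma_c=\Phi(a,c)$ and $\gamma_b+\gamma_c\geq\Phi(b,c)$ we get
\[
\gamma_a-\gamma_b\leq\Phi(a,c)-\Phi(b,c)=x_a^s-x_b^s.
\]
For (P), apply this in both directions. For (L), we may assume $\gamma_a>\gamma_b$. Then $\gamma_a>0$, so $a$ is matched and the inequality applies.
\end{proof}

\begin{definition}[Size of the core]
Let $\Delta_a$ be the difference between the largest and smallest payoffs of agent $a$ in the core. The size of the core is
\[
\core=\frac1{|M|}\sum_{(i,j)\in M}\Delta_i,
\]
with $\core=0$ if $M$ is empty.
\end{definition}

This is the quantity studied in~\cite{KSS}, where $\Delta_i$ is written $\alpha^{\max}_{kq}-\alpha^{\min}_{kq}$ for a worker of type $k$ matched to type $q$. Partners have $\Delta_i=\Delta_j$, so the definition is symmetric in the two sides.

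\section{Results}
\label{sec:results}

We fix $K$ and $Q$ and let $n$ grow. Some imbalance is needed for the core to shrink. For instance, if $K=Q=1$, $u>0$ and the two sides are equally large, then everyone is matched and $u$ can be divided between the sides at will. The following two assumptions are those of~\cite{KSS}.

\begin{assumption}\label{as:imbalance}
If $\mathcal S$ is a nonempty set of worker types and $\mathcal S'$ is a nonempty set of employer types, then $\sum_{t\in\mathcal S}n_t\neq\sum_{t\in\mathcal S'}n_t$.
\end{assumption}

\begin{assumption}\label{as:linear}
For a constant $C>0$, every type $t$ has $n_t\geq Cn$.
\end{assumption}

\begin{theorem}[Kanoria, Saban and Sethuraman]\label{thm:main}
Let $K,Q\geq1$ and $\ell=\max(K,Q)$.
\begin{enumerate}
\item[(i)] Every market satisfying Assumptions~\ref{as:imbalance} and~\ref{as:linear} has
\[
\E[\core]\leq\E\Big[\max_a\Delta_a\Big]\leq 8KQ\left(\frac{2\log n}{Cn}\right)^{1/\ell}+\frac{2KQ(K+Q)}{n}=O^*(n^{-1/\ell}).
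\]
\item[(ii)] There is a sequence of markets with $K$ worker types and $Q$ employer types, satisfying both assumptions, for which $\E[\core]=\Omega(n^{-1/\ell})$.
\end{enumerate}
\end{theorem}

This is Theorem~1 of~\cite{KSS}, with an explicit form of the upper bound. That bound does not depend on $u$, and it controls all agents simultaneously.

\section{Proof of the main result}
\label{sec:proofs}

We first reduce the upper bound to a connectivity property of the productivity vectors, in Section~\ref{sec:key}. We complete it in Section~\ref{sec:upper} and turn to the lower bound in Section~\ref{sec:lower}.

\subsection{Connectivity and the key lemma}
\label{sec:key}

Call a realization of the market \emph{$r$-connected} if, whenever the agents of one type are split into two nonempty groups, there are agents $a$ and $b$ in different groups with $\|x_a-x_b\|\leq r$. Every realization is $1$-connected.

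\begin{lemma}\label{lem:key}
Under Assumption~\ref{as:imbalance}, an $r$-connected realization has $\Delta_a\leq2KQr$ for every agent $a$.
\end{lemma}

\begin{proof}
Let $\gamma$ and $\gamma'$ be core vectors and put $g_a=|\gamma_a-\gamma'_a|$. Unmatched agents have $g_a=0$. Partners have the same value of $g$, because their payoffs have the same sum under $\gamma$ and $\gamma'$. By (P), this value depends only on their two types. So $g$ has at most $KQ$ positive values. List them as $v_1<\dots<v_d$, and set $v_0=0$.

Fix $1\leq h\leq d$ and let $S=\{a:g_a\geq v_h\}$. This set is a nonempty union of matched pairs, so it contains equally many workers and employers. By Assumption~\ref{as:imbalance}, it is not a union of whole types. Some type therefore has agents both inside and outside $S$, and $r$-connectedness gives $a\in S$ and $b\notin S$ of that type with $\|x_a-x_b\|\leq r$. By (L),
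\[
v_h-v_{h-1}\leq g_a-g_b\leq|\gamma_a-\gamma_b|+|\gamma'_a-\gamma'_b|\leq2r.
\]
Summing over $h$ gives $\max_a g_a=v_d\leq2KQr$.
\end{proof}

\subsection{Proof of the upper bound}
\label{sec:upper}

A realization is well connected as soon as each type occupies every cell of a fine grid. This gives the following estimate, proved in Appendix~\ref{app:points}.

\begin{lemma}\label{lem:grid}
Under Assumption~\ref{as:linear}, for every integer $N\geq1$, the market fails to be $(2/N)$-connected with probability at most $(K+Q)N^\ell\exp(-Cn/N^\ell)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $z=(Cn/(2\log n))^{1/\ell}$. Lemma~\ref{lem:key} with $r=1$ shows that $\max_a\Delta_a\leq2KQ$ always, which settles the case $z<1$. Otherwise take $N=\lfloor z\rfloor\geq z/2$. Since $N^\ell\leq Cn/(2\log n)\leq n$, the probability in Lemma~\ref{lem:grid} is at most $(K+Q)/n$. Lemma~\ref{lem:key} now gives
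\[
\E\Big[\max_a\Delta_a\Big]\leq2KQ\left(\frac2N+\frac{K+Q}{n}\right)\leq\frac{8KQ}{z}+\frac{2KQ(K+Q)}{n}.\qedhere
\]
\end{proof}

\subsection{Proof of the lower bound}
\label{sec:lower}

By symmetry we may assume $K\geq Q$. For a large integer $m$, take $m$ workers of each type and $Km+1$ employers of each type. Set $u(k,1)=0$ for all $k$, and $u(k,q)=-2$ for $q\geq2$, so that only employers of type $1$ can create positive value. Assumption~\ref{as:imbalance} holds because each employer type outnumbers all the workers together. Assumption~\ref{as:linear} holds because $n\leq3KQm$.

One employer of type $1$ will be left over. We show that when this employer is much less productive than the others, all wages can move together. Put $\delta=2Km^{-1/K}$ and, for distinct worker types $k$ and $k'$, let
\[
\cR_{kk'}=\{x\in[0,1]^K:\ x^k=\|x\|,\ \ x^k-x^{k'}\geq\delta\}.
\]
The next lemma is proved in Appendix~\ref{app:points}, using Chebyshev's inequality.

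\begin{lemma}\label{lem:corner}
There is $c_K>0$ such that, for all large $m$, the following both hold with probability at least $c_K$.
\begin{enumerate}
\item[(a)] One employer $j_0$ of type $1$ has $\|x_{j_0}\|\leq\delta$, and each $j$ in the set $J$ of the other $Km$ employers of type $1$ has $\|x_j\|\geq3\delta$.
\item[(b)] Each region $\cR_{kk'}$ contains $x_j$ for fewer than $m$ employers $j\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Suppose (a) and (b) hold. Take a stable outcome $(M',\gamma)$ of the submarket formed by $J$ and all the workers. This submarket is balanced and its match values are almost surely positive, so $M'$ matches everyone in it. By (P), the $m$ employers matched to type $k$ share a common value $p_k$ of $x_j^k-\gamma_j$. Proposition~\ref{prop:envy} gives $\gamma_j\geq x_j^s-p_s$ for every $j\in J$ and every worker type $s$. Hence
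\begin{equation}\label{eq:choice}
x_j^k-p_k=\max_s\,(x_j^s-p_s)\qquad\text{whenever $j$ is matched to type $k$.}
\end{equation}
From now on we use only \eqref{eq:choice}, so we may add a constant to all the prices $p_s$ to make the smallest one $0$.

We claim that every price is then at most $\delta$. Otherwise, let $p_k>\delta$ be the largest price and let $p_{k'}=0$. By \eqref{eq:choice}, each employer matched to type $k$ has $x_j^k-x_j^s\geq p_k-p_s\geq0$ for all $s$, and $x_j^k-x_j^{k'}>\delta$. This puts $m$ points in $\cR_{kk'}$, contrary to (b).

For $\theta\in[\delta,2\delta]$, define payoffs in the whole market by
\[
\gamma^\theta_i=x_i^1+p_{\tau(i)}+\theta\quad(i\in\ml),\qquad
\gamma^\theta_j=\max_s\,(x_j^s-p_s)-\theta\quad(j\in J),
\]
and give $0$ to all other employers. Then $(M',\gamma^\theta)$ is stable, for the following reasons.
\begin{itemize}
\item Payoffs are nonnegative, since $\gamma^\theta_j\geq\|x_j\|-\delta-2\delta\geq0$ for $j\in J$.
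\item For $j\in J$ we have $\gamma^\theta_i+\gamma^\theta_j\geq x_i^1+x_j^{\tau(i)}=\Phi(i,j)$, with equality on $M'$ by \eqref{eq:choice}.
\item For $j_0$ we have $\Phi(i,j_0)\leq x_i^1+\delta\leq\gamma_i^\theta$.
\item For an employer $j$ of any other type we have $\Phi(i,j)\leq0$.
\end{itemize}
As $\theta$ varies, each worker's payoff is positive and sweeps out an interval of length $\delta$. So every worker is matched in $M$ and has $\Delta_i\geq\delta$, which gives $\core\geq\delta$. By Lemma~\ref{lem:corner},
\[
\E[\core]\geq c_K\delta\geq2Kc_K\,n^{-1/K}.\qedhere
\]
\end{proof}

The same construction reaches every large $n$ if type $1$ is given $Km+d$ employers, for a suitable $1\leq d\leq K(Q+1)$. In (a) one then asks for $d$ employers with $\|x_j\|\leq\delta$. The probability of this event is $\binom{Km+d}{d}\delta^{Kd}(1-(3\delta)^K)^{Km}$, which again has a positive limit, and the rest of the argument is unchanged.

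\section{Discussion}
\label{sec:discussion}

The upper bound has two independent parts. Lemma~\ref{lem:key} holds for each realization and makes no reference to a distribution. The exponent $1/\ell$ enters only through Lemma~\ref{lem:grid}, as the scale at which $n$ points fill an $\ell$-dimensional cube.

This separation makes it easy to change the distribution. Suppose the productivities are i.i.d.\ with distribution function $F$ and a density on $[0,1]$ lying between positive constants $\lambda$ and $\Lambda$. A grid cell then has probability at least $(\lambda/N)^\ell$, so part (i) holds with $C\lambda^\ell$ in place of $C$. For part (ii), take $\delta=2K\lambda^{-1}m^{-1/K}$. In the proof of Lemma~\ref{lem:corner}, event (a) has probability at least $(Km+1)(\lambda\delta)^K(1-(3\Lambda\delta)^K)^{Km}$, and the factor $1-\delta$ is replaced by $1-\lambda\delta$, which bounds $F(z-\delta)/F(z)$. So the theorem holds for these distributions too.

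We have not addressed the second theorem of~\cite{KSS}, which gives a faster rate when there is a single employer type and a large surplus of employers. Lemma~\ref{lem:key} uses only that the imbalance is nonzero. It would be interesting to find a version that benefits from its size.

\appendix

\section{Results on random points in the unit hypercube}
\label{app:points}

\begin{proof}[Proof of Lemma~\ref{lem:grid}]
For each type $t$, divide its cube of productivities into at most $N^\ell$ cells of side $1/N$. A given cell contains no agent of type $t$ with probability at most $(1-N^{-\ell})^{n_t}\leq\exp(-Cn/N^\ell)$. By a union bound, all cells of all types are occupied, except with the stated probability.

When they are, any two agents of the same type are joined by a chain of agents of that type with steps of length at most $2/N$: walk through adjacent cells and pick an agent in each. If the two agents are in different groups, some step of the chain passes from one group to the other.
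\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:corner}]
Take $m$ large enough that $3\delta<1$. A uniform point of $[0,1]^K$ has $\Pr(\|x\|\leq z)=z^K$, and $\delta^K=(2K)^K/m$. So the probability of (a) is
\[
(Km+1)\,\delta^K\big(1-(3\delta)^K\big)^{Km}\ \longrightarrow\ K(2K)^K e^{-K(6K)^K}>0\qquad(m\to\infty).
\]
It remains to show that (b) has probability at least $3/4$ given (a). For $K=1$ there is nothing to prove, so let $K\geq2$.

Given (a) and the identity of $j_0$, the $Km$ points $(x_j)_{j\in J}$ are independent and uniform on $\{x\in[0,1]^K:\|x\|\geq3\delta\}$. For $z\in[3\delta,1]$, the slice of $\cR_{kk'}$ at $x^k=z$ has volume $(z-\delta)z^{K-2}\leq(1-\delta)z^{K-1}$. Each point therefore lies in $\cR_{kk'}$ with probability at most
\[
\frac{\int_{3\delta}^1(1-\delta)z^{K-1}\,dz}{\int_{3\delta}^1Kz^{K-1}\,dz}=\frac{1-\delta}{K}.
\]
The number of points in $\cR_{kk'}$ is thus binomial, with mean at most $(1-\delta)m$ and variance at most $m$. By Chebyshev's inequality, it reaches $m$ with probability at most
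\[
\frac{m}{(\delta m)^2}=\frac{m^{2/K-1}}{4K^2}\leq\frac1{4K^2}.
\]
A union bound over the fewer than $K^2$ pairs $(k,k')$ completes the proof.
\end{proof}

\end{document}
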